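\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newcommand{\R}{{\bf R}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{A Short Proof of the $L^p-L^{p'}$ Estimate for the Schr\"odinger
Equation on the Half-Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Weder's $L^p-L^{p'}$ estimate for the Dirichlet
Schr\"odinger operator on the half-line. A single Wronskian identity takes care
of a zero-energy resonance, so that neither transformation operators nor the
Marchenko equation are needed. The proof also shows that the Sobolev version of
the estimate holds for potentials that are not integrable at the origin.
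\end{abstract}

\section{Introduction}

The subject of this note is the initial-boundary value problem
\begin{equation}\label{eq}
i\frac{\partial}{\partial t}\psi(x,t)=H\psi(x,t),\qquad \psi(0,t)=0,\qquad
\psi(x,0)=g(x),
\end{equation}
on $\R^+:=(0,\infty)$. Here $H:=-d^2/dx^2+V(x)$, and $V$ is a real function with
\begin{equation}\label{V}
M:=\int_0^\infty x\,|V(x)|\,dx<\infty .
\end{equation}
The domain of $H$ consists of those $g\in L^2:=L^2(\R^+)$ for which $g$ and $g'$
are locally absolutely continuous on $\R^+$, $-g''+Vg\in L^2$, and $g(0)=0$. On
this domain $H$ is self-adjoint (\cite{wei}, Theorem 5.8), and (\ref{eq}) is
solved by $\psi=e^{-itH}g$.

For $1\le p\le\infty$, let $W_{1,p}$ be the Sobolev space of all $g$ with
$g,g'\in L^p(\R^+)$, and let $W^{(0)}_{1,p}$ be the subspace on which $g(0)=0$.
When $p<\infty$ this subspace is the closure of $C_0^\infty:=C_0^\infty(\R^+)$.
We write $\B(X,Y)$ for the bounded operators from $X$ to $Y$, and $C$ for
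constants that depend only on $V$.

If $V=0$, the kernel of $e^{-itH}$ is a difference of two Gaussians of modulus
$(4\pi|t|)^{-1/2}$, and dispersive decay is immediate. In general the bound
states, which do not decay, have to be removed. Accordingly, let $P_c$ be the
orthogonal projector onto the orthogonal complement of the eigenvectors of $H$.

\begin{theorem}[The $L^p-L^{p'}$ estimate]\label{main}
Assume (\ref{V}). Let $1\le p\le 2$, $1/p+1/p'=1$ and $t\ne0$. Then
\begin{equation}\label{Lp}
\left\|e^{-itH}P_c\right\|_{\B(L^p,L^{p'})}\le C\,|t|^{-(1/p-1/2)},
\end{equation}
and
\begin{equation}\label{Wp}
\left\|e^{-itH}P_c\right\|_{\B\left(W^{(0)}_{1,p},W^{(0)}_{1,p'}\right)}
\le C\,|t|^{-(1/p-1/2)} .
\end{equation}
\end{theorem}

This theorem is due to Weder \cite{we2}, who assumes in addition that $V\in L^1$
for (\ref{Wp}). He represents the Jost solution by Marchenko's transformation
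operator and estimates the kernel of $e^{-itH}P_c$ term by term, using pointwise
bounds on the transformation kernel and its derivatives. The hard case is that of
a zero-energy resonance, where the Jost function $F(k)$ vanishes at $k=0$. It is
covered by a result taken from \cite{ma}: if $S$ is the scattering matrix, then
$S-1$ has an integrable Fourier transform. Naumkin and Weder \cite{nw} carry this
method over to systems. For the equation on the line see Weder \cite{we1},
Goldberg and Schlag \cite{gs}, and Egorova, Kopylova, Marchenko and Teschl
\cite{ekmt}. The proof in \cite{ekmt} is the simplest we know that allows a
resonance under a first moment condition. It too rests on transformation kernels,
and at a resonance it derives and solves an auxiliary integral equation from the
Gelfand--Levitan--Marchenko equation.

The proof in Section 2 works with the regular solution $\phi(k,x)$ instead. Its
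Volterra equation can be iterated directly in the Wiener algebra, and without a
resonance nothing more is required. At a resonance, let $u$ be the bounded
zero-energy solution. The Wronskian of $e^{ikx}u(x)$ and $\phi(k,x)$ has
derivative $-2ik\,e^{ikx}u'\phi$. This expression displays the factor $k$ that
must be divided out of $F$, and $u'$ is integrable by (\ref{V}). That one line
replaces the Marchenko theory. We use no transformation kernel, no scattering
matrix, no splitting of the propagator and no bound on the number of eigenvalues.
Apart from the self-adjointness of $H$, the tools are successive approximations,
Gronwall's inequality, the spectral theorem with Stone's formula, quadratic
forms, Wiener's theorem and Riesz--Thorin interpolation.

Several ingredients are borrowed. The reduction of the estimate to Wiener's
theorem comes from \cite{we2}, \cite{gs} and \cite{ekmt}, and the quadratic form
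argument at $p=2$ follows \cite{we2}. Lemma \ref{spec} and the integral formula
for $F$ are classical \cite{cs}. Comparison with a zero-energy solution was used
for the pointwise behavior of $F$ near $k=0$ by Klaus \cite{kl} and by Aktosun,
Klaus and Weder \cite{akw}. Our identity is a relative of the Miura reduction to a
first order system with coefficient $u'/u$, used in \cite{fhmp} and \cite{hmp} for
operators without bound states. In the form given here, $u$ is allowed to have
zeros.

\section{The $L^p-L^{p'}$ Estimate}

We begin with the two standard solutions of $-\varphi''+V\varphi=k^2\varphi$,
$\im k\ge0$ (see \cite{cs}, Chapter I). Primes denote derivatives in $x$. The
regular solution $\phi(k,x)$, with $\phi(k,0)=0$ and $\phi'(k,0)=1$, and the Jost
solution $f(k,x)=e^{ikx}m(k,x)$ are obtained by iterating
\begin{align}
\phi(k,x)&=\frac{\sin kx}{k}+\int_0^x\frac{\sin k(x-y)}{k}\,V(y)\,\phi(k,y)\,dy,
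\label{phi}\\
m(k,x)&=1+\int_x^\infty\frac{e^{2ik(y-x)}-1}{2ik}\,V(y)\,m(k,y)\,dy. \label{m}
\end{align}
The functions $\phi,\phi',f,f'$ are continuous in $(k,x)$ for $x>0$, and analytic
in $k$ for $\im k>0$. They are real when $k$ is purely imaginary. For real $k$,
$\phi$ is real and even in $k$, and $f(-k,x)=\overline{f(k,x)}$. The fraction in
(\ref{m}) has modulus at most $y$, so $|m|\le e^M$ and
$|m'(k,x)|\le e^M\int_x^\infty|V|$. Hence, by (\ref{V}),
\begin{equation}\label{mprop}
m'(k,\cdot)\in L^1,\qquad\hbox{and}\qquad m(k,x)\to1,\quad x\,m'(k,x)\to0
\quad\hbox{as } x\to\infty .
\end{equation}
The Jost function is the Wronskian $F(k):=f\phi'-f'\phi$, which does not depend on
$x$. For $g\in C_0^\infty$ and $k\in\R$ we put
\[
\tilde g(k):=\int_0^\infty\phi(k,x)\,g(x)\,dx .
\]
We include the proof of the eigenfunction expansion to make clear that it needs no
information about $F$ near $k=0$.

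\begin{lemma}\label{spec}
$F$ has no zeros in $\R\setminus\{0\}$, and for $g,h\in C_0^\infty$,
\begin{equation}\label{exp}
\left(e^{-itH}P_c\,g,h\right)=\frac1\pi\int_{-\infty}^\infty e^{-itk^2}\,
\frac{k^2}{|F(k)|^2}\,\tilde g(k)\,\overline{\tilde h(k)}\,dk ,
\end{equation}
where the integral converges absolutely.
\end{lemma}

\begin{proof}
For real $k$ the Wronskian $\bar ff'-\bar f'f$ equals $2ik$, by (\ref{mprop}).
Therefore $\im(f\bar F)=k\phi$, and in particular $F(k)\neq0$ if $k\ne0$. If
$\im k>0$ and $F(k)=0$, then $\phi$ is a multiple of $f$, hence an eigenvector,
and so $k^2<0$. Since $F$ is analytic, the set
$Z:=\{0\}\cup\{k^2:F(k)=0\}\subset\R$ is closed and countable.

For $z=k^2\notin\R$, $\im k>0$, variation of parameters shows that $(H-z)^{-1}$
acts on $C_0^\infty$ with the symmetric kernel
$\phi(k,\min(x,y))\,f(k,\max(x,y))/F(k)$. Thus $\im((H-z)^{-1}g,g)$ extends
continuously from $\im z>0$ to the points $\lambda\in\R\setminus Z$. Its value is
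$0$ if $\lambda<0$, and $k|\tilde g(k)|^2/|F(k)|^2$ if $\lambda=k^2$ with $k>0$.
By Stone's formula, the continuous part of the spectral measure of $g$ is
therefore $\pi^{-1}k\,|\tilde g|^2|F|^{-2}\,d\lambda$ on $\lambda>0$. Substitute
$d\lambda=2k\,dk$, use that $\tilde g$ and $|F|$ are even, and polarize.
\end{proof}

From now on $k$ is real. The Wiener algebra $\A$ is the Banach algebra of functions
\[
a(k)=\int_{-\infty}^\infty e^{iks}\alpha(s)\,ds,\qquad
\|a\|_\A:=\|\alpha\|_{L^1(\R)}<\infty .
\]
Complex conjugation and the reflection $k\mapsto-k$ are isometries of $\A$.
Multiplication by $e^{ikx}$ translates $\alpha$, so it is an isometry that depends
strongly continuously on $x$. Integrals of $\A$-valued functions are Bochner
integrals, and they can be evaluated pointwise in $k$. Wiener's theorem \cite{grs}
states that if $w\in1+\A$ has no real zeros, then $1/w\in1+\A$. Finally,
\begin{equation}\label{osc}
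\left|\int_{-\infty}^\infty e^{-itk^2}a(k)\,dk\right|\le
\sqrt{\frac{\pi}{|t|}}\;\|a\|_\A,\qquad a\in\A\cap L^1(\R).
\end{equation}
To see this, let $z\to it$, with $\operatorname{Re}z>0$, in the identity
$\int e^{-zk^2}a(k)\,dk=\sqrt{\pi/z}\int e^{-s^2/4z}\alpha(s)\,ds$.

\begin{lemma}\label{reg}
The map $x\mapsto\phi(\cdot,x)$ is continuous from $[0,\infty)$ into $\A$, and
$\|\phi(\cdot,x)\|_\A\le e^Mx$. Moreover, $F\in1+\A$, and
\begin{equation}\label{tr}
\|k\,\tilde g\|_\A+\|\widetilde{g'}\|_\A\le C\,\|g\|_{L^1},\qquad g\in C_0^\infty .
\end{equation}
\end{lemma}

\begin{proof}
The function $\sin(kx)/k=\frac12\int_{-x}^xe^{iks}ds$ is continuous in $x$ with
values in $\A$, and its norm is $x$. By induction, the $n$-th term of the series
obtained by iterating (\ref{phi}) is continuous with values in $\A$ and has norm at
most $x\left(\int_0^xy|V(y)|\,dy\right)^n/n!$. Summing gives the first assertion.

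By the differential equation,
\begin{equation}\label{E}
E(k,x):=e^{ikx}(\phi'-ik\phi)=1+\int_0^xe^{iky}\,V(y)\,\phi(k,y)\,dy .
\end{equation}
Hence $\|E(\cdot,x)-1\|_\A\le Me^M$, and $E(\cdot,x)-1$ converges in $\A$ as
$x\to\infty$. Since $F=mE-e^{ikx}m'\phi$, it follows from (\ref{mprop}) that
$E(k,x)\to F(k)$. Thus $F\in1+\A$. An integration by parts gives
\[
\widetilde{g'}+ik\,\tilde g=-\int_0^\infty e^{-ikx}g(x)\,dx
-\int_0^\infty e^{-ikx}\left(E(k,x)-1\right)g(x)\,dx ,
\]
and the right-hand side has norm at most $(1+Me^M)\|g\|_{L^1}$ in $\A$. Replacing
$k$ by $-k$ gives the same bound for $\widetilde{g'}-ik\,\tilde g$, and (\ref{tr})
follows.
\end{proof}

The next lemma is all that we need about resonances.

\begin{lemma}\label{res}
Assume that $F(0)=0$. Then $\sup_{x\geq0}\|\phi(\cdot,x)\|_\A<\infty$, and
$F(k)=k\,G(k)$, where $G\in\A$ and $G(0)\ne0$.
\end{lemma}

\begin{proof}
Let $u:=f(0,\cdot)=m(0,\cdot)$. This is a real solution of $u''=Vu$, and it has the
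properties (\ref{mprop}). As $F(0)=0$, we have $\phi(0,\cdot)=cu$ with $c\ne0$. In
particular $u(0)=0$ and $u'(0)=1/c$. We claim that
\begin{equation}\label{key}
u(x)\,E(k,x)-e^{ikx}\,u'(x)\,\phi(k,x)=-2ik\int_0^xe^{iky}\,u'(y)\,\phi(k,y)\,dy .
\end{equation}
Indeed, both sides vanish at $x=0$, and by (\ref{E}) the derivative of the
left-hand side is
\[
e^{ikx}\left[u'(\phi'-ik\phi)+uV\phi-ik\,u'\phi-Vu\,\phi-u'\phi'\right]
=-2ik\,e^{ikx}u'\phi .
\]
Multiply (\ref{key}) by $e^{-ikx}$, take imaginary parts and divide by $-k$. The
result, valid also at $k=0$ by continuity, is
\[
u(x)\,\phi(k,x)=2\int_0^x\cos k(x-y)\;u'(y)\,\phi(k,y)\,dy .
\]
Choose $R$ so that $u\ge1/2$ on $[R,\infty)$. Using the last equation for $x\ge R$
and Lemma \ref{reg} for $x\le R$, we obtain
\[
\|\phi(\cdot,x)\|_\A\le e^MR+4\int_0^x|u'(y)|\,\|\phi(\cdot,y)\|_\A\,dy,
\qquad x\ge0 .
\]
Since $u'\in L^1$, Gronwall's inequality shows that $\|\phi(\cdot,x)\|_\A$ is
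bounded. Consequently
\[
G(k):=-2i\int_0^\infty e^{iky}\,u'(y)\,\phi(k,y)\,dy
\]
belongs to $\A$. Letting $x\to\infty$ in (\ref{key}) gives $F=kG$. Finally,
$G(0)=-2ic\int_0^\infty uu'\,dy=-ic\ne0$.
\end{proof}

\begin{theorem}[The $L^1-L^\infty$ estimate]\label{one}
Assume (\ref{V}). For $g\in C_0^\infty$ and $t\neq0$,
\begin{equation}\label{oneinf}
\left\|e^{-itH}P_c\,g\right\|_{L^\infty}\le\frac{C}{\sqrt{|t|}}\,\|g\|_{L^1},
\qquad
\left\|\left(e^{-itH}P_c\,g\right)'\right\|_{L^\infty}\le
\frac{C}{\sqrt{|t|}}\,\|g\|_{W_{1,1}} .
\end{equation}
\end{theorem}

\begin{proof}
If $F(0)\ne0$, set $\delta:=0$ and $w:=|F|^2$. If $F(0)=0$, set $\delta:=1$ and
$w:=|F|^2+|G|^2$. By the three lemmas, in both cases $w$ belongs to $1+\A$ and has
no real zeros, and
\[
\frac{k^2}{|F(k)|^2}=\frac{k^2+\delta}{w(k)}\quad(k\neq0),\qquad\qquad
\delta\,\|\tilde g\|_\A\le C\,\|g\|_{L^1}.
\]
Wiener's theorem gives $1/w\in1+\A$. Hence, by (\ref{exp}) and (\ref{osc}), for all
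$h\in C_0^\infty$,
\begin{equation}\label{pair}
\left|\left(e^{-itH}P_c\,g,h\right)\right|\le\frac{C}{\sqrt{|t|}}\,
\left\|(k^2+\delta)\,\tilde g\,\overline{\tilde h}\,\right\|_\A .
\end{equation}
The norm on the right is at most
$\|k\tilde g\|_\A\|k\tilde h\|_\A+\delta\|\tilde g\|_\A\|\tilde h\|_\A
\le C\|g\|_{L^1}\|h\|_{L^1}$, by (\ref{tr}). This proves the first estimate.

For the second, apply (\ref{pair}) with $h'$ in place of $h$. By (\ref{tr}),
$\|\widetilde{h'}\|_\A\le C\|h\|_{L^1}$, so it is enough to show that
$\|(k^2+\delta)\tilde g\|_\A\le C\|g\|_{W_{1,1}}$. The differential equation gives
\[
(k^2+\delta)\,\tilde g=-\widetilde{g''}+\int_0^\infty V(x)\,\phi(k,x)\,g(x)\,dx
+\delta\,\tilde g .
\]
By Lemma \ref{reg}, the first term has norm at most $C\|g'\|_{L^1}$, and the second
at most $Me^M\|g\|_{L^\infty}\le Me^M\|g'\|_{L^1}$. The third has norm at most
$C\|g\|_{L^1}$.
\end{proof}

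\begin{theorem}[The $L^2-L^2$ estimate]\label{two}
Assume (\ref{V}). Then $e^{-itH}P_c$ is bounded on $L^2$ and on $W^{(0)}_{1,2}$,
uniformly in $t$.
\end{theorem}

\begin{proof}
On $L^2$ it is a contraction. Choose $N$ so that $\int_{\{|V|>N\}}x|V|\,dx\le1/2$.
Every $g\in W^{(0)}_{1,2}$ satisfies $|g(x)|^2\le x\|g'\|_{L^2}^2$, and so
\[
\int_0^\infty|V|\,|g|^2\,dx\le\tfrac12\|g'\|_{L^2}^2+N\|g\|_{L^2}^2 .
\]
Thus the form $q(g):=\int_0^\infty\left(|g'|^2+(V+N+1)|g|^2\right)dx$ on
$W^{(0)}_{1,2}$ is equivalent to the square of the norm of that space, and in
particular it is closed. Testing against $C_0^\infty$ shows that its self-adjoint
operator is a restriction of $H+N+1$. As $H$ is self-adjoint, the two operators
coincide. Hence $(H+N+1)^{1/2}$ has domain $W^{(0)}_{1,2}$ and
$q(g)=\|(H+N+1)^{1/2}g\|_{L^2}^2$. This quantity is not increased by $e^{-itH}P_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
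Write $U:=e^{-itH}P_c$. By density, the first estimate in (\ref{oneinf}) holds for
all $g\in L^1\cap L^2$. Together with Theorem \ref{two} and the Riesz--Thorin
theorem \cite{rs}, it yields (\ref{Lp}).

For every $1\le r\le\infty$, the operator $J:=1+d/dx$ is an isomorphism of
$W^{(0)}_{1,r}$ onto $L^r$. Its inverse is $Kg(x):=\int_0^xe^{y-x}g(y)\,dy$, and the
norms of $J$ and $K$ are bounded independently of $r$. By Theorem \ref{two}, $JUK$
is bounded on $L^2$, uniformly in $t$. If $g\in L^1\cap L^2$, then by translating,
truncating and mollifying we can approximate $Kg$ by functions in $C_0^\infty$,
simultaneously in $W_{1,1}$ and in $W_{1,2}$. So (\ref{oneinf}) gives
$\|JUKg\|_{L^\infty}\le C|t|^{-1/2}\|g\|_{L^1}$. By the Riesz--Thorin theorem,
\[
\|JUK\|_{\B(L^p,L^{p'})}\le C\,|t|^{-(1/p-1/2)} .
\]
Since $U=K(JUK)J$ on $C_0^\infty$, which is dense in $W^{(0)}_{1,p}$, this proves
(\ref{Wp}).
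\end{proof}

As in \cite{we2}, Strichartz estimates for $e^{-itH}P_c$ now follow from (\ref{Lp})
by the theorem of Keel and Tao \cite{kt}.

\begin{thebibliography}{99}

\bibitem{akw} T. Aktosun, M. Klaus and R. Weder, Small-energy analysis for the
selfadjoint matrix Schr\"odinger operator on the half line, J. Math. Phys.
{\bf 52} (2011), 102101; arXiv:1105.1794.

\bibitem{cs} K. Chadan and P.C. Sabatier, ``Inverse Problems in Quantum Scattering
Theory'', second edition, Springer, Berlin, 1989.

\bibitem{ekmt} I. Egorova, E. Kopylova, V.A. Marchenko and G. Teschl, Dispersion
estimates for one-dimensional Schr\"odinger and Klein--Gordon equations revisited,
Russian Math. Surveys {\bf 71} (2016); arXiv:1411.0021.

\bibitem{fhmp} C. Frayer, R.O. Hryniv, Ya.V. Mykytyuk and P.A. Perry, Inverse
scattering for Schr\"odinger operators with Miura potentials, I. Unique Riccati
representatives and ZS-AKNS systems, Inverse Problems {\bf 25} (2009), 115007;
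arXiv:0910.0636.

\bibitem{grs} I. Gelfand, D. Raikov and G. Shilov, ``Commutative Normed Rings'',
Chelsea, New York, 1964.

\bibitem{gs} M. Goldberg and W. Schlag, Dispersive estimates for Schr\"odinger
operators in dimensions one and three, Comm. Math. Phys. {\bf 251} (2004), 157--178.

\bibitem{hmp} R.O. Hryniv, Ya.V. Mykytyuk and P.A. Perry, Inverse scattering on the
line for Schr\"odinger operators with Miura potentials, II. Different Riccati
representatives, arXiv:0910.0639.

\bibitem{kt} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math.
{\bf 120} (1998), 955--980.

\bibitem{kl} M. Klaus, Exact behavior of Jost functions at low energy, J. Math.
Phys. {\bf 29} (1988), 148--154.

\bibitem{ma} V.A. Marchenko, ``Sturm--Liouville Operators and Applications'',
Birkh\"auser, Basel, 1986.

\bibitem{nw} I. Naumkin and R. Weder, $L^p-L^{p'}$ estimates for matrix
Schr\"odinger equations, arXiv:1906.07846.

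\bibitem{rs} M. Reed and B. Simon, ``Methods of Modern Mathematical Physics II:
Fourier Analysis, Self-Adjointness'', Academic Press, New York, 1975.

\bibitem{we1} R. Weder, $L^p-L^{p'}$ estimates for the Schr\"odinger equation on the
line and inverse scattering for the nonlinear Schr\"odinger equation with a
potential, J. Funct. Anal. {\bf 170} (2000), 37--68.

\bibitem{we2} R. Weder, The $L^p-L^{p'}$ estimate for the Schr\"odinger equation on
the half-line, J. Math. Anal. Appl. {\bf 281} (2003), 233--243;
arXiv:math-ph/0301012.

\bibitem{wei} J. Weidmann, ``Spectral Theory of Ordinary Differential Operators'',
Lecture Notes in Math. {\bf 1258}, Springer, Berlin, 1987.

\end{thebibliography}
\end{document}
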